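\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\nubb}{0\nu\beta\beta}
\newcommand{\lmssm}{\lambda'{\rm MSSM}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathrm E}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf A lower bound on four--jet production in same--sign lepton colliders from short--range neutrinoless double beta decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
If neutrinoless double beta decay is mediated by heavy particles, the same diagrams lead to $e^-e^-\to4j$. This signal has been computed numerically in two limits of one supersymmetric model, and was found promising mainly for on--shell mediators. We show that, for each tree--level mechanism with scalar and fermion mediators, the half--life implies a minimal four--jet cross section when no mediator can go on shell. The bound is in closed form, contains no coupling constants, and includes all interference between identical particles. We extend it to $R$--parity violating supersymmetry with bino, wino and gluino exchange acting together. For a right--handed $t$--channel mechanism with 4 TeV mediators, a half--life at the present limit implies about 100 events or more in $10\,{\rm ab}^{-1}$ at a polarised 10 TeV collider.
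\end{abstract}

\section{Introduction}

Neutrinoless double beta decay ($\nubb$) is the most sensitive test of lepton number violation (LNV) for electrons. The half--life of $^{136}$Xe is known to satisfy \cite{KLZ}
\begin{equation}\label{limit}
T_{1/2}>3.8\cdot10^{26}\ {\rm yrs}\,,
\end{equation}
and ton--scale experiments aim at about $10^{28}$ yrs. A signal would not by itself reveal its origin. Apart from light Majorana neutrinos, particles with TeV masses can induce the decay, and such short--range mechanisms must be tested in other processes.

Kom and Rodejohann \cite{KR} studied for this purpose the crossed reaction
\begin{equation}
e^-e^-\to\bar u\,\bar u\,d\,d\to4j\,.
\end{equation}
They worked in the minimal supersymmetric Standard Model with the LNV coupling $\lambda'_{111}$ ($\lmssm$), and computed the cross section numerically at 500 GeV and 3 TeV in two limits. With selectron and bino exchange only, the rate can be large if selectron pairs are produced on shell. With squark and gluino exchange only, all propagators are spacelike and the rate came out too small to be seen.

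Earlier, Ref.~\cite{dGJ} had estimated $e^-e^-$ cross sections for LNV effective operators. Since then all tree--level mechanisms have been classified \cite{BHOW}, and their LHC signals studied in detail \cite{Helo,Peng,Graesser}. Further work on same--sign lepton colliders has dealt with gauge boson pairs and dimension--seven operators \cite{Barry,SS1,SS2}. To our knowledge, no lower bound on the four--jet rate is known. Such a bound is not automatic. The relevant energies are comparable to the mediator masses, so the contact approximation fails. Moreover, up to eight permutations of identical fermions interfere, with alternating signs and different propagators.

In this paper we derive a bound of the form
\begin{equation}
\sigma(e^-e^-\to4j)\ \ge\ {\rm const}\cdot\frac{s^4}{T_{1/2}}\,F_0^2\,,
\end{equation}
where $F_0$ is an explicit function of $s$ and the mediator masses. It applies to every diagram of Ref.~\cite{BHOW} whose bosons are scalars. The method is to project the full amplitude on the contact amplitude that governs $\nubb$, and to show that the projection is an average of propagators with a positive weight. We use the spinor description of phase space of Refs.~\cite{HM,LM}. Projections of amplitudes on the harmonics of this space are developed, for other purposes, in Ref.~\cite{CHS}.

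The next section describes the mechanisms and states the bound. In section~\ref{sec:xs} we derive it, extend it to the $\lmssm$, and evaluate it for a 10 TeV collider. We work at tree level with massless quarks and electrons. Cross sections refer to beams with the helicities selected by the mechanism; unpolarised beams cost at most a factor of four.

\section{The short--range mechanisms}\label{sec:models}

At low energies, heavy mediators generate the interactions \cite{master}
\begin{equation}
\mathcal L=\sum_{i=1}^5C_i\,(\bar e_X\,\mathcal C\,\bar e_X^T)\,O_i+\sum_{j=6}^9C_j\,(\bar e\gamma_\mu\gamma_5\,\mathcal C\,\bar e^T)\,O_j^\mu+{\rm h.c.}\,,\qquad X=L,R\,,
\end{equation}
together with their parity partners. The coefficients have mass dimension $-5$, and
\begin{gather}
O_1=(\bar u_L\gamma^\mu d_L)(\bar u_L\gamma_\mu d_L)\,,\quad
O_2=(\bar u_Rd_L)(\bar u_Rd_L)\,,\quad
O_4=(\bar u_L\gamma^\mu d_L)(\bar u_R\gamma_\mu d_R)\,,\nonumber\\
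O_6^\mu=(\bar u_L\gamma^\mu d_L)(\bar u_Ld_R)\,,\qquad
O_8^\mu=(\bar u_L\gamma^\mu d_L)(\bar u_Rd_L)\,.
\end{gather}
The operators $O_{3,5}$ are $O_{2,4}$ with crossed colour indices, and $O_{7,9}$ are $O_{6,8}$ with octet bilinears.

There are two tree topologies \cite{BHOW}. One is a scalar--fermion--scalar chain, written $(ab)(c)(d)(ef)$. The other, $(ab)(cd)(ef)$, has three scalars meeting at a cubic vertex. We label the electrons $1,2$ and the outgoing quarks and antiquarks $3,\dots,6$. The electrons can be placed in five ways on the chain and in two ways on the star, as listed in Table~\ref{tab:cl}. By a \emph{mechanism} we mean one of these diagrams with a choice of flavours, chiralities and irreducible colour representations.

\begin{table}[t]
\centering
\begin{tabular}{clll}
\hline
class & spinor factor $T$ & diagram & invariants $q_i^2$\\ \hline
A & $\{12\}\{34\}\{56\}$ & $(12)(3)(4)(56)$ & $s,\ s_{456},\ s_{56}$\\
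 & & $(12)(34)(56)$ & $s,\ s_{34},\ s_{56}$\\
 & & $(34)(1)(2)(56)$ & $s_{34},\ t_{134},\ s_{56}$\\ \hline
B & $\{13\}\{24\}\{56\}$ & $(13)(4)(2)(56)$ & $t_{13},\ t_{134},\ s_{56}$\\
 & & $(13)(2)(4)(56)$ & $t_{13},\ s_{456},\ s_{56}$\\
 & & $(13)(24)(56)$ & $t_{13},\ t_{24},\ s_{56}$\\ \hline
C & $\{13\}\{46\}\{25\}$ & $(13)(4)(6)(25)$ & $t_{13},\ t_{134},\ t_{25}$\\ \hline
\end{tabular}
\caption{All tree diagrams with scalar bosons. Each $\{ab\}$ stands for $\br{ab}$ or $[ab]$, according to chirality. Invariants called $s$ are timelike, and those called $t$ are spacelike.}\label{tab:cl}
\end{table}

The dimension--nine operator comes from the mass term of the fermion propagator. The momentum term leads to other helicities and cannot interfere with it. The amplitude of a mechanism is therefore, up to a constant factor,
\begin{equation}\label{amp}
\A=\sum_\pi{\rm sgn}(\pi)\,(K\,T f)^\pi\,,\qquad f=\prod_{i=1}^3\frac1{1-q_i^2/M_i^2}\,.
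\end{equation}
Here $K$ is the colour tensor, and $\pi$ runs over the permutations of identical fermions of equal helicity. Setting $f=1$ gives the contact amplitude $\A_0$, which we assume to be non--zero, and its cross section $\sigma_0$. Both $\sigma_0$ and $1/T_{1/2}$ are quadratic in the same constant factor. Hence the half--life fixes $\sigma_0$, given the hadronic and nuclear matrix elements.

Our main result is the following. \emph{For any mechanism in Table~\ref{tab:cl}, if the mediators on timelike lines are heavier than $\sqrt s$, then}
\begin{equation}\label{main}
\sigma\ge\sigma_0F_0^2\,,\qquad
F_0=\eta\prod_{\substack{\text{spacelike}\\ \text{scalars}}}\Big(1+\frac{12\,s}{35\,m^2}\Big)^{-1}
\prod_{\substack{\text{spacelike}\\ \text{fermion}}}\Big(1+\frac{18\,s}{35\,M^2}\Big)^{-1},
\end{equation}
\emph{with $\eta=1$ in classes A and B, and $\eta=5/6$ in class C.} Class C has no timelike line, so there the bound holds for all masses and energies.

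The $\lmssm$ contains several mechanisms at once \cite{HKK}. Its superpotential includes $\lambda'L_1Q_1D_1^c$. We neglect electroweak mixing of gauginos and sfermions, and use left--handed Weyl fields $e,u,d^c$. Integrating out the sfermions couples a gaugino of mass $M$ and gauge coupling $g$ to the current $\sqrt2g\lambda'j$, where
\begin{equation}
j=h_e\,(ud^c)\,e+h_u\,(d^ce)\,u+h_d\,(eu)\,d^c\,,\qquad h_f=q_f/m_{\tilde f}^2\,.
\end{equation}
The charges $(q_e,q_u,q_d)$ are $(-\frac12,\frac16,\frac13)$ for the bino and $(-\frac12,\frac12,0)$ for the wino. For the gluino they are $(0,1,-1)$ times a colour matrix. Integrating out the gaugino gives $g^2\lambda'^2\,j\!\cdot\!j/M$.

By the Fierz identity, $j$ vanishes for $h_e=h_u=h_d$. It splits into a part $X=h_e-(h_u+h_d)/2$, in which the quark pair has spin 0, and a part $Y=(h_d-h_u)/2$, in which it has spin 1. For the parity partners of $O_{2,3}$ one finds\footnote{The terms with two equal sfermions are half as large as those quoted in Ref.~\cite{BDD}, while the mixed terms agree. The first line of Eq.~(\ref{C23}) vanishes for $h_e=h_u=h_d$, as it must.}
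\begin{equation}\label{C23}
(C_2,C_3)=\frac{g^2\lambda'^2}{M}\times
\begin{cases}
X^2\,(1,0)+Y^2\,(1,2)&\text{bino, wino}\,,\\[2pt]
X^2\,(-\frac16,\frac12)+Y^2\,(\frac56,\frac16)&\text{gluino}\,.
\end{cases}
\end{equation}
Diagrams with two, one and no selectrons belong to classes A, B and C respectively, and the gaugino line is always spacelike. The half--life measures a single combination,
\begin{equation}
\Lambda^{-5}=|C_2+rC_3|\,,
\end{equation}
where $r$ is a ratio of matrix elements. We shall find $r\simeq-0.27$.

\section{Minimal four--jet cross sections in $e^-e^-$ colliders}\label{sec:xs}

\paragraph{Phase space.}
We measure brackets in units of $\sqrt s$ and invariants in units of $s$, with $\br{12}=1$. Expand the quark spinors as $\lambda_k=a_k\lambda_1+b_k\lambda_2$, so that
\[
\br{1k}=b_k\,,\qquad\br{2k}=-a_k\,,\qquad\br{kl}=a_kb_l-a_lb_k\,.
\]
Square brackets are the complex conjugates, up to signs common to all diagrams. Momentum conservation states that $a$ and $b$ are orthonormal vectors in $\mathbb C^4$. The phase space measure is the flat measure subject to these constraints \cite{HM,LM}, and its volume is $s^2/(24576\pi^5)$.

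The orthogonality constraint is solved by
\begin{align}
\lambda_3&=\xi_3\psi+\xi_4^*\mu\lambda_1\,,&\lambda_4&=\xi_4\psi-\xi_3^*\mu\lambda_1\,,&\psi&=\alpha\rho\lambda_1+\beta\lambda_2\,,\nonumber\\
\lambda_5&=\xi_5\psi'+\xi_6^*\mu'\lambda_2\,,&\lambda_6&=\xi_6\psi'-\xi_5^*\mu'\lambda_2\,,&\psi'&=\alpha\lambda_1-\beta\rho^*\lambda_2\,,
\end{align}
where $(\xi_3,\xi_4)$ and $(\xi_5,\xi_6)$ are unit vectors and $\alpha,\beta\ge0$. Writing $\bar x=1-x$ and so on, the two normalisation constraints are solved by
\[
\alpha^2=xc\,,\quad\beta^2=yc\,,\quad|\rho|^2=\bar c/c\,,\quad|\mu|^2=\bar x\,,\quad|\mu'|^2=\bar y\,,\qquad0\le x,y,c\le1\,.
\]
The vectors $(a_5,a_6)$ and $(b_3,b_4)$ give the radial factors $\alpha^2d\alpha^2\,\beta^2d\beta^2$. The orthogonality delta function leaves $d^2\rho$, and the other two remove $d|\mu|^2d|\mu'|^2$. With $z=|\xi_3|^2$ and $z'=|\xi_5|^2$, the normalised measure is thus
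\begin{equation}\label{measure}
12\,xy\,c^2\,dx\,dy\,dc\,dz\,dz'\,,
\end{equation}
and all phases are uniformly distributed. We denote the average by $\E$. The invariants factorise:
\begin{equation}\label{inv}
-t_{13}=ycz\,,\quad-t_{25}=xcz'\,,\quad-t_{134}=xyc\,,\quad s_{34}=\bar xyc\,,\quad s_{56}=x\bar yc\,.
\end{equation}
Define $(\A,\A')=\E\sum_{\rm colours}\A^*\A'$, and let $N_q$ be the symmetry factor of the final state. Then
\begin{equation}
\sigma=\sigma_u\,\frac{(\A,\A)}{N_q}\,,\qquad\sigma_u=\frac{s^4}{49152\,\pi^5}\,.
\end{equation}

\paragraph{Contact cross sections.}
Eqs.~(\ref{measure}) and (\ref{inv}) give
\[
\E\,|\br{34}\br{56}|^2=\tfrac1{60}\,,\qquad\E\,|\br{13}\br{24}\br{56}|^2=\tfrac1{144}\,.
\]
Two structures related by a quark exchange differ, by the Schouten identity, by a third one of the same norm. Their overlap is therefore half of their squared norm. Let $I$ and $I'$ be the colour singlet tensors for the two $\bar ud$ pairings, with $(I,I)=9$ and $(I,I')=3$. The octet tensor is $K_8=(I'-I/3)/2$.

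Let $R=\br{ud}\br{u'd'}$ and $U=\br{1u}\br{u'd}[2d']$, and let a prime denote $u\leftrightarrow u'$. Up to parity and overall phases, the contact amplitudes are
\begin{align*}
O_1:&\quad8C_1(I+I')\br{uu'}[dd']\,,&N_q&=4\,,\\
O_{2,3}:&\quad4\,[(C_2I+C_3I')R-(C_2I'+C_3I)R']\,,&N_q&=4\,,\\
O_{4,5}:&\quad4(C_5I+C_4I')\br{ud}[u'd']\,,&N_q&=1\,,\\
O_{6,7}:&\quad4\,[(C_6I+C_7K_8)U-(C_6I'+C_7K_8')U']\,,&N_q&=2\,,
\end{align*}
and $O_{8,9}$ behave as $O_{6,7}$. Squaring them, we obtain
\begin{equation}\label{contact}
\frac{\sigma_0}{\sigma_u}=
\begin{cases}
\frac{32}5|C_1|^2\,,\\[2pt]
|C_2|^2+|C_3|^2-\frac25\,{\rm Re}\,C_2C_3^*\,,\\[2pt]
\frac{12}5\big(|C_4|^2+|C_5|^2+\frac23\,{\rm Re}\,C_4C_5^*\big)\,,\\[2pt]
\frac56|C_6|^2+\frac7{27}|C_7|^2-\frac49\,{\rm Re}\,C_6C_7^*\,.
\end{cases}
\end{equation}
These forms are positive definite, and different helicities do not interfere. In the contact limit, no combination of operators can induce $\nubb$ without a four--jet signal.

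\paragraph{Projection.}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sigma\ge\sigma_0|F|^2\,,\qquad F=\frac{(\A_0,\A)}{(\A_0,\A_0)}=\frac{\E[V^*Tf]}{\E[V^*T]}\,,\qquad V=\sum_{\rm colours}K^*\A_0\,.
\end{equation}
The last form of $F$ holds because $\A_0$ is antisymmetric and the measure is permutation invariant, so every $\pi$ in Eq.~(\ref{amp}) contributes equally. The function $V$ is a Lorentz invariant, linear in each of the six spinors. If the electrons have equal helicity, it is antisymmetric in them and hence proportional to $\{12\}$.

It remains to show $F\ge F_0$. Timelike factors in $f$ are at least one by assumption. The product of spacelike factors is log--convex, and so jointly convex, in the $|t_i|$. For any weight $w\ge0$, Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\frac{\E[wf]}{\E[w]}\ge\prod_{\rm spacelike}\Big(1+\frac{s\,\tau_i}{M_i^2}\Big)^{-1},\qquad\tau_i=\frac{\E[w|t_i|]}{\E[w]}\,.
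\end{equation}
We now reduce $V^*T$ to non--negative weights. Their means follow from Eqs.~(\ref{measure}) and (\ref{inv}) by elementary integration, and are collected in Table~\ref{tab:w}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llcccc}
\hline
class, electron helicities & weight & $\E[w]$ & $\tau_{13}$ & $\tau_{24}$ or $\tau_{25}$ & $\tau_{134}$\\ \hline
A & $|T|^2$ & 1/60 & -- & -- & 3/10\\
B, opposite & $|T|^2$ & 1/144 & 12/35 & 12/35 & 54/175\\
B, equal & Eq.~(\ref{wB}) & 1/120 & 1/3 & 1/3 & 3/10\\
C, equal & $w_S$ & 1/960 & 1/3 & 1/3 & 3/10\\
 & $w_T$, first term & 1/384 & 8/25 & 8/25 & 64/125\\
C, opposite & $w_S$ & 1/576 & 12/35 & 12/35 & 54/175\\
 & $w_T$, first term & 1/216 & 9/28 & 12/35 & 18/35\\ \hline
\end{tabular}
\caption{Weights and mean momentum transfers. In class B, $\tau_{24}=\tau_{13}$ by the symmetry $1\leftrightarrow2$, $3\leftrightarrow4$. No scalar entry exceeds $12/35$, and no fermion entry exceeds $18/35$.}\label{tab:w}
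\end{table}

\paragraph{Classes A and B.}
An $SU(2)$ rotation that mixes $\lambda_5$ with $\lambda_6$ preserves the measure, the total momentum of the pair, and $\{56\}$. It therefore preserves $Tf$. Averaging over these rotations replaces $V$ by its part proportional to $\{56\}$. The remaining invariant of the spinors $1,\dots,4$ is unique: it is $\{12\}\{34\}$ for equal electron helicities and $\{13\}\{24\}$ for opposite ones.

In class A, and in class B with opposite helicities, the weight is thus $|T|^2$ and Eq.~(\ref{jensen}) applies. In class B with equal helicities it is
\begin{equation}\label{wB}
w=s_{56}\,\br{34}^*\br{13}\br{24}=s_{56}\big(|a_4b_3|^2-a_4b_3a_3^*b_4^*\big)\,,
\end{equation}
which is not positive point by point.

For the first diagram of class B, $f$ is independent of the phase of $\rho$. Using $\br{34}=\beta\mu$, $b_3=\beta\xi_3$ and $a_4=\alpha\rho\xi_4-\mu\xi_3^*$, the average of $w$ over this phase is $s_{34}s_{56}z\ge0$.

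For the other two diagrams, fix the moduli of $a_3,b_3,a_4,b_4$ and let $\phi=\arg(a_4b_3a_3^*b_4^*)$. The invariants $t_{13}$, $t_{24}$ and $s_{456}=1-|a_3|^2-|b_3|^2$ are then fixed, while
\[
s_{56}={\rm const}-2|a_3b_3a_4b_4|\cos\phi\,.
\]
The two--body phase space volume of the pair $(56)$ is independent of its mass, so $\phi$ is uniform subject only to $s_{56}\ge0$. For any non--decreasing $H\ge0$ we have $\int d\phi\,H(s_{56})\cos\phi\le0$, and the imaginary part of $w$ is odd in $\phi$. Take $H=\theta(s_{56})s_{56}$ and $H=\theta(s_{56})s_{56}(P-1)$, where $P$ is the factor of $f$ that depends on $s_{56}$. This yields
\[
\int d\phi\,wP\ \ge\ \int d\phi\,w\ \ge\ 0\,.
\]
We may thus drop $P$ and apply Eq.~(\ref{jensen}) to the average over the moduli. With Table~\ref{tab:w}, Eq.~(\ref{main}) follows for classes A and B.

\paragraph{Class C.}
Here $f$ depends only on $x,y,c,z,z'$. We can therefore average over the common phase of $(\xi_3,\xi_4)$ and over that of $(\xi_5,\xi_6)$. Up to parity and reversal of the chain, there are three spinor factors:
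\[
{\rm(i)}\ \br{13}\br{46}\br{25}\,,\qquad{\rm(ii)}\ \br{13}[46]\br{25}\,,\qquad{\rm(iii)}\ \br{13}\br{46}[25]\,.
\]

In case (i), the part of $T$ antisymmetric in the electrons is $T^0=\frac12\br{35}\br{46}$. We split it as $T^0=T_S+T_T$, where $T_S=\frac14\br{34}\br{56}$ is antisymmetric and $T_T$ symmetric under $3\leftrightarrow4$. In our variables $\br{34}\br{56}=cN_0N_3$, $\br{13}\br{25}=cN_0\xi_3\xi_5$, and
\begin{align*}
\br{35}&=\xi_3\xi_5N_0+\xi_3\xi_6^*N_1+\xi_4^*\xi_5N_2+\xi_4^*\xi_6^*N_3\,,\\
\br{46}&=\xi_4\xi_6N_0-\xi_4\xi_5^*N_1-\xi_3^*\xi_6N_2+\xi_3^*\xi_5^*N_3\,,
\end{align*}
with $(N_0,N_1,N_2,N_3)=(-\alpha\beta/c,\ \alpha\rho\mu',\ -\beta\rho^*\mu,\ \mu\mu')$. These satisfy
\[
N_0^2=xy\,,\quad|N_1|^2=x\bar y\bar c\,,\quad|N_2|^2=\bar xy\bar c\,,\quad|N_3|^2=\bar x\bar y\,,\quad N_0N_1^*N_2^*N_3=xy\bar x\bar y\bar c\,.
\]
Let $w_{S,T}$ be the phase averages of $T_{S,T}^*T$, and put $\zeta=2z-1$, $\zeta'=2z'-1$. Keeping the terms free of phases gives
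\begin{align}
w_S&=\tfrac14\,xy\bar x\bar y\,c^2zz'\,,\nonumber\\
w_T&=\tfrac12\,xyc\,zz'\Big[xy\,\bar z\bar z'+x\bar y\bar c\,\bar z\zeta'+\bar xy\bar c\,\zeta\bar z'+\big(1-\tfrac c2\big)\bar x\bar y\,\zeta\zeta'\Big]\,.\label{wC}
\end{align}
As a check, $\E[w_S]=1/960$ and $\E[w_T]=1/320$. These are $1/4$ and $3/4$ of $\E|T^0|^2=1/240$, as the Schouten identity requires.

In case (iii) we put $T^0=T$, and its part antisymmetric under $3\leftrightarrow4$ is $T_S=-\frac12\br{34}\br{16}[25]$. From $\br{13}\lambda_4=\beta(\xi_3\xi_4\psi-z\mu\lambda_1)$ we find
\begin{equation}\label{wC2}
w_S=\tfrac12\,xy\bar x\,c^2zz'B_1\,,\qquad w_T=xy\,c^2zz'\big[\bar zB_2+\tfrac12\bar x\zeta B_1\big]\,.
\end{equation}
Here $B_1=y\bar c\bar z'+\bar yz'$ and $B_2=xy\bar z'+x\bar y\bar cz'$ are the phase averages of $|\br{16}|^2$ and $|\br{\psi6}|^2$. Now $\E[w_S]=1/576$ and $\E[w_T]=1/192$, again in the ratio $1:3$.

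The factors $\zeta$ and $\zeta'$ change sign. However, $z$ enters $f$ only through one propagator, $1/(1+\kappa z)$ with $\kappa=syc/m^2$, and an integration by parts gives
\begin{equation}\label{parts}
\int_0^1dz\,\frac{z\,\zeta}{1+\kappa z}=\int_0^1dz\,\frac{z\bar z}{(1+\kappa z)^2}>0\,.
\end{equation}
The same holds for $z'$. Every term of $w_T$ thus contributes positively, and we may keep only the first. It carries $5/6$ of $\E[w_T]$ in Eq.~(\ref{wC}) and $8/9$ in Eq.~(\ref{wC2}). By Eq.~(\ref{jensen}) and Table~\ref{tab:w},
\begin{equation}\label{FST}
F_S\equiv\frac{\E[w_Sf]}{\E[w_S]}\ge F_0\,,\qquad F_T\equiv\frac{\E[w_Tf]}{\E[w_T]}\ge F_0\,.
\end{equation}

We finally show that $F$ is a convex combination of $F_S$ and $F_T$. In case (ii), $V$ must be proportional to $\br{35}[46]$. The weight is then proportional to $w_S+w_T$ of Eq.~(\ref{wC}), so $F=(F_S+3F_T)/4$.

In cases (i) and (iii), $T_S$ and $T_T$ are orthogonal and span the allowed structures. Hence $V=v_ST_S+v_TT_T$, and there are two possibilities.
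\begin{itemize}
\item Particles 3 and 4 have the same flavour. The internal fermion is then a colour triplet or sextet, and $K$ has definite symmetry under $3\leftrightarrow4$. So does $V$, and $F$ equals $F_S$ or $F_T$.
\item Their flavours differ. The internal fermion is then a singlet or octet. Exchanging one pair of identical quarks turns $K$ into $K'$, with $(K,K')=\pm\frac13(K,K)$. In case (i), exchanging both pairs leaves $KT^0$ unchanged. Thus $V$ is a positive multiple of $T^0\mp\frac13T^{0\prime}$, where $T^{0\prime}$ is the exchanged structure. The norm $\|\cdot\|$ defined by $\E$ obeys $\|T^{0\prime}\|=2\|T_S\|=\frac2{\sqrt3}\|T_T\|$. In the same normalisation, Cauchy--Schwarz gives $v_S\ge1-\frac23$ and $v_T\ge1-\frac2{3\sqrt3}$. Both are positive.
\end{itemize}
This completes the derivation of Eq.~(\ref{main}). For $s/M_i^2\to0$, Eq.~(\ref{CS}) becomes an equality with $F=1$, so the only loss in that limit is the factor $\eta^2$.

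\paragraph{The $\lmssm$.}
We now include all bino, wino and gluino diagrams together. We assume that the gaugino masses $M_{1,2,3}$ have a common phase, and that
\begin{equation}\label{cond}
m_{\tilde e}>\sqrt s\,,\qquad\tfrac1{10}\le M_3/M_1\le10\,,\qquad-\tfrac13\le r\le0\,,\qquad g'^2\le0.16\,g_s^2\,.
\end{equation}
The last condition holds at scales up to at least 10 TeV. The masses are otherwise arbitrary.

The orthogonal projection of the amplitude on the two contact structures defines coefficients $C_{2,3}(s)$. By the results above, they follow from Eq.~(\ref{C23}) with two changes. A diagram of class A or B is multiplied by its $F$. In class C, the $X^2$ term is multiplied by $F_S$ and the $Y^2$ term by $F_T$. A projection cannot increase the norm, so Eq.~(\ref{contact}) gives
\begin{equation}\label{proj}
\frac\sigma{\sigma_u}\ge|C_2(s)|^2+|C_3(s)|^2-\tfrac25{\rm Re}\,C_2(s)C_3^*(s)\ge\tfrac{27}{35}\,\big|C_2(s)+\tfrac13C_3(s)\big|^2\,.
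\end{equation}
The last combination is chosen because the gluino $X^2$ term drops out of it. In units of $g^2\lambda'^2|h_fh_{f'}|/M$, the diagrams contribute as follows:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcc}
\hline
gaugino & sfermions & $C_2+rC_3$ & $C_2(s)+\frac13C_3(s)$\\ \hline
bino, wino & $\tilde e\tilde e,\ \tilde e\tilde u,\ \tilde e\tilde d$ & 1 & $F$\\
bino, wino & $\tilde u\tilde u,\ \tilde d\tilde d$ & $(1+r)/2$ & $\frac14F_S+\frac5{12}F_T$\\
bino & $\tilde u\tilde d$ & $-r$ & $\frac12F_S-\frac56F_T$\\
gluino & $\tilde u\tilde u,\ \tilde d\tilde d$ & $(1+r)/6$ & $\frac29F_T$\\
gluino & $\tilde u\tilde d$ & $(3-r)/6$ & $\frac49F_T$\\ \hline
\end{tabular}
\end{center}

There is one negative term, in the third row, and we compare it with the last row. After the $z$ and $z'$ integrations both have the same non--negative weight, by Eq.~(\ref{parts}). They differ only in their couplings and in the gaugino factor $M/(M^2+|t|)$. The magnitude of their ratio is therefore at most
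\[
\frac5{48}\,\frac{g'^2}{g_s^2}\,\max\Big(\frac{M_3}{M_1},\frac{M_1}{M_3}\Big)\le\frac16\,.
\]
We absorb the negative term into the last row, which leaves at least $\frac{10}{27}F_T$ there. Each entry of the last column is then at least $\frac23F_0$ times the entry to its left.

Let $\omega_D\ge0$ be the fraction of the $\nubb$ amplitude due to diagram $D$, so that $\sum_D\omega_D=1$. Eq.~(\ref{proj}) now yields
\begin{equation}\label{susy}
\sigma\ge\frac{12}{35}\,\frac{\sigma_u}{\Lambda^{10}}\Big(\sum_D\omega_DF_0^D\Big)^2\ge\frac{12}{35}\,\frac{\sigma_u}{\Lambda^{10}}\,\min_D\,(F_0^D)^2\,.
\end{equation}
No dominance of one set of diagrams is needed, and $\lambda'$ has dropped out.

In the selectron--bino limit of Ref.~\cite{KR}, the condition on $m_{\tilde e}$ can also be removed. The amplitude is proportional to $IG-I'G'$, where
\[
G=\br{34}\br{56}\,P(s_{34})P(s_{56})\,\tfrac12\big[D(t_{134})+D(t_{234})\big]
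\]
and $G'$ is the same expression for the other pairing. Restoring units, $P(q^2)=m_{\tilde e}^2/(m_{\tilde e}^2-q^2-im_{\tilde e}\Gamma)$ and $D(t)=1/(1-t/M_1^2)$. The colour sum lies between 6 and 12 times $|G|^2+|G'|^2$. Hence
\begin{equation}
48\,\E|G|^2\le\sigma/\sigma_0\le96\,\E|G|^2
\end{equation}
for any mass and width, including on--shell production.

We now use $|P|\ge(1+\Gamma/m_{\tilde e}+q^2/m_{\tilde e}^2)^{-1}$ and $(D+D')^2\ge4DD'$. With the weight of class A, the pair masses squared have mean $s/5$ and both momentum transfers have mean $3s/10$. Jensen's inequality gives
\begin{equation}\label{sel}
\sigma\ge\frac45\,\frac{\sigma_u}{\Lambda^{10}}\Big(1+\frac\Gamma{m_{\tilde e}}+\frac s{5m_{\tilde e}^2}\Big)^{-4}\Big(1+\frac{3s}{10M_1^2}\Big)^{-2}.
\end{equation}
This last form discards the resonant enhancement.

\paragraph{Event rates.}
To illustrate the bounds, we take the $^{136}$Xe rate in chiral effective theory \cite{master,LRV},
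\begin{equation}
T_{1/2}^{-1}=G_{0\nu}\,\big|\tfrac12\,\mathcal M\,v^4g_{\rm eff}\,\Lambda^{-5}\big|^2\,.
\end{equation}
Here $G_{0\nu}^{-1}=7.11\cdot10^{24}\,{\rm eV}^2\,{\rm yrs}$, $v=246$ GeV, and $|\mathcal M|=0.44$ is the QRPA pion exchange matrix element ($|\mathcal M_0|/6$ in Ref.~\cite{LRV}).

For $O_{2,3}$, the lattice pion couplings at 2 GeV are $2.0$ and $-0.62\,{\rm GeV}^2$ \cite{Nich,master}. One--loop running \cite{master} between 2 GeV ($\alpha_s=0.30$) and 5 TeV ($\alpha_s=0.077$) gives $g_{\rm eff}\simeq4.8\,{\rm GeV}^2$ and $r\simeq-0.27$. We omit the unknown two--nucleon contact term.

For $O_1$ we define $\Lambda^{-5}=|C_1|$. Ref.~\cite{LRV} lists three contributions, two of which contain unknown constants of order one. Setting these to one and adding all three constructively gives $g_{\rm eff}\simeq0.13\,{\rm GeV}^2$ after running. A smaller value would raise the bound.

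At the limit in Eq.~(\ref{limit}) we obtain $\Lambda\simeq7.8$ TeV for $O_{2,3}$ and $3.8$ TeV for $O_1$. Consider $\sqrt s=10$ TeV, the energy of the wakefield collider design study, which includes an $e^-e^-$ option \cite{wake}. In the $\lmssm$, $\sigma_u/\Lambda^{10}\simeq3\cdot10^{-3}$ fb. If squark--gluino exchange dominates, with all masses at 8 TeV, Eq.~(\ref{susy}) guarantees only $4\cdot10^{-5}$ fb. This is in line with the negative conclusion of Ref.~\cite{KR} for that case.

Purely spacelike exchange can nevertheless be visible. Take a weak singlet leptoquark $S$ of mass $m$ and a singlet Majorana fermion $N$ of mass $M$, with
\begin{equation}\label{LQ}
\mathcal L=y\,S\,\overline{u_R^c}\,e_R+y'\,S^\dagger\bar d_RN+{\rm h.c.}
\end{equation}
This is case (ii) of class C. It generates the right--handed $O_1$ with $|C_1|=|yy'|^2/(8m^4M)$. Eqs.~(\ref{main}) and (\ref{contact}) give
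\begin{equation}
\sigma\ge26\,{\rm fb}\times\frac{3.8\cdot10^{26}\,{\rm yrs}}{T_{1/2}}\Big(\frac{\sqrt s}{10\,{\rm TeV}}\Big)^8F_0^2\,.
\end{equation}
Table~\ref{tab:n} shows the resulting event numbers. For 4 TeV masses, a limit of three events would exclude this mechanism as the source of $\nubb$ for half--lives up to about $10^{28}$ yrs.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
 & & \multicolumn{2}{c}{$T_{1/2}=3.8\cdot10^{26}$ yrs} & \multicolumn{2}{c}{$T_{1/2}=10^{28}$ yrs}\\
$m=M$ & $F_0$ & events & $|yy'|$ & events & $|yy'|$\\ \hline
3 TeV & 0.0054 & 7 & 1.6 & 0.2 & 0.7\\
4 TeV & 0.020 & 100 & 3.2 & 4 & 1.4\\
5 TeV & 0.048 & 600 & 5.6 & 23 & 2.5\\ \hline
\end{tabular}
\caption{Minimal expected numbers of four--jet events, rounded down, for the model of Eq.~(\ref{LQ}). We assume $10\,{\rm ab}^{-1}$ at $\sqrt s=10$ TeV with right--handed beams, before cuts. The couplings that reproduce each half--life are also shown.}\label{tab:n}
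\end{table}

\section{Summary and discussions}

We have shown that a $\nubb$ half--life implies a minimal rate for $e^-e^-\to4j$ in each tree--level mechanism with scalar and fermion mediators. Either a mediator is light enough to appear as a resonance in this reaction, or Eq.~(\ref{main}) holds. For any spectrum, running below the lightest mediator mass gives $F_0>0.3$, so the rate is at least $9\%$ of the contact value in Eq.~(\ref{contact}). For the $\lmssm$, Eq.~(\ref{susy}) covers the simultaneous exchange of all gauginos and sfermions under the conditions of Eq.~(\ref{cond}). Eq.~(\ref{sel}) covers the selectron--bino limit for any selectron mass.

At fixed half--life, the guaranteed rate grows with the mediator masses. The four--jet search is therefore most useful where direct production at the LHC is hardest. Its reach depends strongly on the operator. Pion exchange makes $O_{2,3}$ very efficient in nuclei and leaves a small guaranteed collider rate, whereas $O_1$ can give hundreds of events with no new particle on shell.

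The results have limitations. Vector mediators are covered only in the contact limit. In models with several diagrams of arbitrary relative phase, the projections can cancel. The heavier benchmarks in Table~\ref{tab:n} need large couplings, for which loop corrections may matter, and we have not imposed other constraints on these couplings. The event numbers also carry the uncertainties of the hadronic and nuclear inputs, although the inequalities between $\sigma$ and the Wilson coefficients do not. Finally, a sensitivity estimate will have to include beamstrahlung, jet acceptance and reducible backgrounds such as $\gamma\gamma\to W^+W^-$ and $e^-e^-\to\nu\nu W^-W^-$.

\end{document}
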